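\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\e{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\im{\operatorname{im}}

\title{Nielsen realization for all cluster modular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cluster modular group of an exchange matrix acts on the positive parts of two cluster varieties. For a punctured surface these are Teichm\"uller spaces, and Kerckhoff's solution of the Nielsen realization problem provides a fixed point for every finite subgroup. Ishibashi has extended this to exchange matrices satisfying an additional condition, such as the existence of a reddening sequence. We prove it for every skew-symmetrizable exchange matrix. We show moreover that the action of a finite subgroup is globally conjugate to a linear action by a real analytic map. For quivers with a reddening sequence we also prove that the modular group acts properly, and obtain a classifying space for its proper actions.
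\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positive spaces associated with exchange matrices}\label{sec:def}

An \emph{exchange matrix} is an $m\times n$ integer matrix $\tilde B=(b_{ij})$, $m\geq n$, whose top $n\times n$ block $B$ satisfies $d_ib_{ij}=-d_jb_{ji}$ for some positive integers $d_1,\dots,d_n$. A quiver corresponds to the case when $m=n$ and $B$ is skew-symmetric.

Let $\T_n$ be the $n$-regular tree in which the edges at each vertex are labeled by $1,\dots,n$, and let $s_0$ be its root. Each vertex $s$ carries a matrix $\tilde B_s=(b^s_{ij})$ and vectors $\xi^s\in\R^m$, $\eta^s\in\R^n$. At the root we have $\tilde B_{s_0}=\tilde B$, and we write $\xi,\eta$ for $\xi^{s_0},\eta^{s_0}$. Put
\[[b]_+=\max(b,0),\qquad \theta(u)=\log(1+e^u).\]
If $s$ and $s'$ are joined by an edge labeled $k$, then $\tilde B_{s'}$ is the mutation of $\tilde B_s$ in direction $k$, and
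\begin{align}
\xi^{s'}_k&=-\xi^s_k+\sum_{i=1}^m[-b^s_{ik}]_+\xi^s_i+\theta\Big(\sum_{i=1}^mb^s_{ik}\xi^s_i\Big),&\xi^{s'}_i&=\xi^s_i\quad(i\neq k),\label{eq:A}\\
\eta^{s'}_j&=\eta^s_j+[b^s_{kj}]_+\eta^s_k-b^s_{kj}\,\theta(\eta^s_k)\quad(j\neq k),&\eta^{s'}_k&=-\eta^s_k.\label{eq:X}
\end{align}
These are the mutation rules of \cite{FZ} for the cluster variables $x_{i;s}=e^{\xi^s_i}$ and the $Y$-variables $y_{j;s}=e^{\eta^s_j}$. We regard the $\xi^s$ as global charts on one real analytic manifold $\A\cong\R^m$, and the $\eta^s$ as global charts on one manifold $\X\cong\R^n$. These are the \emph{positive spaces} of Fock and Goncharov~\cite{FG}. There is a map $p:\A\to\X$ given in every chart by $\eta^s=\tilde B_s^T\xi^s$, see \cite[Proposition~3.9]{FZ}.

Suppose that $s\in\T_n$ and that $\pi$ is a permutation of $\{1,\dots,m\}$ preserving $\{1,\dots,n\}$, with $b^s_{\pi(i)\pi(j)}=b_{ij}$ for all $i,j$. The pair $(s,\pi)$ defines a transformation $h$ of $\A\sqcup\X$ by
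\begin{equation}\label{eq:h}
\xi_i\circ h=\xi^s_{\pi(i)},\qquad \eta_j\circ h=\eta^s_{\pi(j)}.
\end{equation}
These transformations form the \emph{cluster modular group} $\Gamma$. They commute with $p$.

\begin{example}\label{ex:A2}
For the quiver of type $A_2$, a mutation followed by a transposition gives the map $(x_1,x_2)\mapsto(x_2,(1+x_2)/x_1)$. It has order $5$, and it fixes the point $x_1=x_2=(1+\sqrt5)/2$.
\end{example}

The \emph{Nielsen realization problem} for $\Gamma$ asks whether every finite subgroup of $\Gamma$ has a fixed point in $\A$ and in $\X$. In this paper \emph{we show that the answer is always positive}.

\subsection{The realization problem and its history}

If $B$ comes from a triangulated punctured surface, then $\A$ and $\X$ are the decorated and the enhanced Teichm\"uller spaces, and the mapping class group acts on them through $\Gamma$. Kerckhoff~\cite{Ker} solved the classical problem by minimizing an invariant sum of geodesic lengths, which is convex along earthquakes. Topology alone does not give such a result, since there are periodic maps of Euclidean spaces without fixed points~\cite{Kis}.

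For cluster modular groups, the fixed points of individual elements were studied by Ishibashi~\cite{I1}. Galashin and Pylyavskyy~\cite{GP} considered the cyclic group generated by the bipartite mutation of a recurrent quiver. They proved that it is finite exactly when it fixes a point of $\A$ at which all initial cluster variables exceed $1$. To produce the fixed point, they add up the tropical recurrence over a period. By convexity the sum is a subadditive labeling, and Brouwer's theorem turns this labeling into a fixed point. Mizuno~\cite{Miz} extended the construction of such labelings to other periodic mutation sequences. For general finite subgroups, the best result known to us is the following.

\begin{theorem}[T.~Ishibashi, \cite{I2}]\label{thm:I}
A finite subgroup of $\Gamma$ has fixed points in $\A$ and $\X$ if $\Gamma$ contains a cluster Donaldson--Thomas transformation, or if $B$ has finite mutation type other than $X_7$.
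\end{theorem}

Both cases are deduced in \cite{I2} from a common sufficient condition, by adapting Kerckhoff's argument to the logarithms of cluster variables. A minimization argument of this kind needs a proper function, and in general the cluster variables do not supply one. For the Markov quiver, for instance, they are all homogeneous of degree one, so they tend to zero simultaneously under rescaling.

We follow the pattern of \cite{GP}: sum over the period, observe convexity, and apply Brouwer's theorem. The object that we sum is a vector field, and no proper invariant function is required. The resulting flow also linearizes the action. Global linearizations of some classical periodic recurrences, including the one in Example~\ref{ex:A2}, were found earlier by other means~\cite{CGM}.

\subsection{Preliminaries}

\subsubsection{The Poisson bracket}
The formula $\{\eta^s_i,\eta^s_j\}=d_ib^s_{ij}$ defines a Poisson bracket on $\X$ that does not depend on $s$, see \cite{GSV,FG}. For a function $f$ on $\X$, let $H_f$ be the vector field with $H_f(u)=\{u,f\}$.

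Gradients $\nabla$ and Hessians $\nabla^2$ are always taken in the initial chart $\eta$. In this chart
\[H_f=\Omega\nabla f,\qquad\text{where }\Omega=(d_ib_{ij})_{i,j\leq n}\text{ is skew-symmetric.}\]

\subsubsection{$F$-polynomials}
Let $F_{j;s}$ be the $F$-polynomials of \cite{FZ}, and put $f_{j;s}=\log F_{j;s}(e^{\eta_1},\dots,e^{\eta_n})$. Then $f_{j;s_0}=0$. Write $\approx$ for equality up to a linear function of $\eta$. If $s,s'$ are joined by an edge labeled $k$, then $f_{j;s'}=f_{j;s}$ for $j\neq k$, and \cite[Propositions~3.13 and~5.1]{FZ} give
\begin{align}
\eta^s_k&\approx\sum_{j=1}^nb^s_{jk}f_{j;s},\label{eq:F1}\\
f_{k;s}+f_{k;s'}&\approx\sum_{j=1}^n[-b^s_{jk}]_+f_{j;s}+\theta(\eta^s_k).\label{eq:F2}
\end{align}
The one deep result that enters our proof of realization is positivity.

\begin{theorem}[\cite{LS,GHKK}]\label{thm:pos}
In a skew-symmetrizable cluster algebra of geometric type, the Laurent expansion of a cluster variable in any cluster has nonnegative coefficients. In particular, so does every $F_{j;s}$.
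\end{theorem}

\subsubsection{Reddening sequences}
A quiver \emph{has a reddening sequence} if the $C$-matrix at some vertex $s^*\in\T_n$ is the negative of a permutation matrix. This vertex and this permutation then define an element $\tau\in\Gamma$, see \cite{BDP}. It is the cluster Donaldson--Thomas transformation mentioned above.

\subsubsection{The linearization property and the fixed point property}
A subgroup $G\subset\Gamma$ has the \emph{linearization property} if there are real analytic diffeomorphisms $\A\to\R^m$ and $\X\to\R^n$ that conjugate the two actions of $G$ to linear actions. It has the \emph{fixed point property} if its fixed sets in $\A$ and in $\X$ are nonempty submanifolds diffeomorphic to Euclidean spaces.

\subsection{The main theorem and the plan of the proof}

\begin{theorem}\label{thm:main}
Let $\tilde B$ be any exchange matrix and let $G$ be a subgroup of $\Gamma$. Each of the following conditions implies the next one.
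\begin{enumerate}
\item\label{it:fin} $G$ is finite.
\item\label{it:lin} $G$ has the linearization property.
\item\label{it:fix} $G$ has the fixed point property.
\item\label{it:bdd} $G$ has a bounded orbit in $\A$.
\end{enumerate}
For finite $G$, the linearizing map $\X\to\R^n$ can be chosen to take the Poisson bracket to the constant bracket with matrix $\Omega$.

If $\tilde B$ is the matrix of a quiver with a reddening sequence, then $\Gamma$ acts properly on $\A$, and the four conditions are equivalent.
\end{theorem}

The implications (\ref{it:lin})$\Longrightarrow$(\ref{it:fix})$\Longrightarrow$(\ref{it:bdd}) are immediate. The main work is (\ref{it:fin})$\Longrightarrow$(\ref{it:lin}). In each chart we take the radial vector field pointing towards $(t,\dots,t)$, where $t$ is large, and we average these fields over a finite invariant family of charts.

In Section~\ref{sec:radial} we rewrite the radial fields in the initial chart. In Section~\ref{sec:convex} we show that their average is a linear contraction plus the Hamiltonian field of an almost convex function. Every such field is globally linearizable, as we prove in Section~\ref{sec:flow}. The proof of (\ref{it:fin})$\Longrightarrow$(\ref{it:lin}) is completed in Section~\ref{sec:finite}. Section~\ref{sec:proper} treats quivers with a reddening sequence. In Section~\ref{sec:example} we return to the setting of \cite{GP}, and see that (\ref{it:bdd})$\Longrightarrow$(\ref{it:fin}) fails for some quivers.

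\begin{remark}
Several ingredients have appeared elsewhere. The coordinate fields in Lemma~\ref{lem:coord} generate the cluster earthquakes of \cite{AIK}. The appearance of the dilogarithm in Lemma~\ref{lem:euler} is a form of the Hamiltonian description of mutations~\cite{FG,GNR}. Contractive flows were used to study the topology of totally nonnegative spaces in \cite{GKL}.
\end{remark}

\section{Radial vector fields and mutations}\label{sec:radial}

Let $\partial^s_j$ be the coordinate vector fields of the chart $\eta^s$. For $t\in\R$, define
\[E_s=\sum_{j=1}^n\eta^s_j\partial^s_j,\qquad Z_s=-E_s+t\sum_{j=1}^n\partial^s_j.\]
Thus $Z_s(\eta^s_j)=t-\eta^s_j$. We call a vector field \emph{constant} if it has constant components in the initial chart. For example, $H_f$ is constant when $f\approx0$.

Throughout this section, $s$ and $s'$ are joined by an edge labeled $k$, and $u=\eta^s_k$. By the definition of the bracket,
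\begin{equation}\label{eq:Hu}
H_u=\sum_jd_jb^s_{jk}\,\partial^s_j=-d_k\sum_jb^s_{kj}\,\partial^s_j.
\end{equation}

\begin{lemma}\label{lem:coord}
For all $j$ and $s$, the field $d_j\partial^s_j-H_{f_{j;s}}$ is constant.
\end{lemma}
\begin{proof}
This is clear for $s=s_0$. Differentiating \eqref{eq:X}, we get $\partial^{s'}_j=\partial^s_j$ for $j\neq k$, and
\[\partial^s_k+\partial^{s'}_k=\sum_j\big([b^s_{kj}]_+-b^s_{kj}\,\theta'(u)\big)\partial^s_j.\]
Multiply by $d_k$ and use \eqref{eq:Hu} together with $d_k[b^s_{kj}]_+=d_j[-b^s_{jk}]_+$. The result is
\[d_k\partial^s_k+d_k\partial^{s'}_k=\sum_j[-b^s_{jk}]_+\,d_j\partial^s_j+H_{\theta(u)}.\]
By \eqref{eq:F2}, the fields $H_{f_{j;s}}$ satisfy the same relation up to a constant field. The lemma follows by induction on the distance from $s_0$.
\end{proof}

Let $L:\R\to\R$ be a primitive of $\theta(u)-u\theta'(u)$. Up to normalization it is the Rogers dilogarithm. We need only the elementary facts
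\begin{equation}\label{eq:L}
0<L'\leq\log2,\qquad L''(u)=-u\,\theta''(u),\qquad 0<\theta''(u)\leq e^{-|u|}.
\end{equation}

\begin{lemma}\label{lem:euler}
We have $E_{s'}-E_s=d_k^{-1}H_{L(u)}$.
\end{lemma}
\begin{proof}
Apply both sides to the coordinates $\eta^{s'}_j$. For $j=k$ both give $0$. For $j\neq k$, the linear terms of \eqref{eq:X} cancel on the left, leaving
\[-b^s_{kj}\big(\theta(u)-u\theta'(u)\big)=-b^s_{kj}L'(u).\]
By \eqref{eq:Hu}, the right hand side gives the same value.
\end{proof}

\section{Positivity $\Longrightarrow$ almost convexity}\label{sec:convex}

Inequalities between symmetric matrices are understood as inequalities of quadratic forms, and a scalar stands for a scalar matrix.

\begin{proposition}\label{prop:convex}
Let $\Sigma\subset\T_n$ be a finite subtree containing $s_0$, and let $w_s$, $s\in\Sigma$, be positive numbers with sum $1$. There is a constant $C$ such that for all sufficiently large $t$,
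\[\sum_{s\in\Sigma}w_sZ_s=c-\eta+\Omega\nabla\Phi(\eta)\]
in the initial chart, where $c\in\R^n$, the function $\Phi$ is real analytic with bounded gradient, and
\[-C\sqrt t\,e^{-\sqrt t}\leq\nabla^2\Phi\leq Ct.\]
\end{proposition}
\begin{proof}
For an edge $a$ of $\Sigma$, let $k$ be its label, let $s$ be its endpoint closer to $s_0$, and put $u_a=\eta^s_k$. Apply Lemma~\ref{lem:euler} along the paths from $s_0$ to the vertices of $\Sigma$, and apply Lemma~\ref{lem:coord} at each vertex. We obtain the stated formula with
\begin{equation}\label{eq:Phi}
\Phi=t\sum_{s\in\Sigma}\sum_{j=1}^n\frac{w_s}{d_j}f_{j;s}-\sum_a\gamma_aL(u_a),
\end{equation}
where the numbers $0<\gamma_a\leq1$ do not depend on $t$. Below, $C_1,C_2,\dots$ are constants independent of $t$ and of $\eta$.

By Theorem~\ref{thm:pos}, the terms of $F_{j;s}(e^\eta)$, divided by their sum, form a probability distribution on a fixed finite set of exponent vectors. Its mean is $\nabla f_{j;s}$ and its covariance matrix is $\nabla^2f_{j;s}$. Hence both are bounded, and $\nabla^2f_{j;s}\geq0$. Put
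\[P=\sum_{s\in\Sigma}\sum_{j=1}^n\nabla^2f_{j;s}.\]
This is a bounded positive semidefinite matrix function. The Hessian of the first term of \eqref{eq:Phi} lies between $\alpha tP$ and $tP$, where $\alpha=\min w_s/d_j>0$.

Now fix an edge $a$ with endpoints $s,s'$ and label $k$, and write $u=u_a$. By \eqref{eq:F1}, the gradient $\nabla u$ is bounded and
\begin{equation}\label{eq:hess_u}
-C_1P\leq\nabla^2u\leq C_1P.
\end{equation}
Since $L'$ is bounded, it follows that $\nabla\Phi$ is bounded. By \eqref{eq:F2},
\[\theta''(u)\,\nabla u\,\nabla u^T+\theta'(u)\nabla^2u=\nabla^2\big(\theta(u)\big)\leq\nabla^2f_{k;s}+\nabla^2f_{k;s'}\leq P.\]
As $0<\theta'<1$, we conclude that
\begin{equation}\label{eq:rank_one}
\theta''(u)\,\nabla u\,\nabla u^T\leq(1+C_1)P.
\end{equation}

Consider the Hessian
\[\nabla^2\big(L(u)\big)=-u\,\theta''(u)\,\nabla u\,\nabla u^T+L'(u)\nabla^2u,\]
and assume $t\geq1$. The second summand lies between $\pm C_1P$ by \eqref{eq:L} and \eqref{eq:hess_u}. At points where $|u|\leq\sqrt t$, the first summand lies between $\pm(1+C_1)\sqrt t\,P$ by \eqref{eq:rank_one}. At points where $|u|\geq\sqrt t$, its norm is at most $C_2\sqrt t\,e^{-\sqrt t}$ by \eqref{eq:L}. Summing over the edges, we find
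\[(\alpha t-C_3\sqrt t)P-C_3\sqrt t\,e^{-\sqrt t}\leq\nabla^2\Phi\leq(t+C_3\sqrt t)P+C_3\sqrt t\,e^{-\sqrt t}.\]
For large $t$ the coefficient $\alpha t-C_3\sqrt t$ is positive, which proves the proposition.
\end{proof}

\section{Almost convexity $\Longrightarrow$ linearization of the flow}\label{sec:flow}

This section does not involve cluster algebras. We use Poincar\'e's theorem in the following form, see \cite[\S\S22--24]{Arn}. Suppose that a real analytic vector field vanishes at $0$, and that the eigenvalues $\lambda_j$ of its linear part have negative real parts. Suppose also that no $\lambda_i$ is a sum of two or more of the $\lambda_j$, with repetitions allowed. Then the field is conjugate to its linear part by a local real analytic diffeomorphism whose derivative at $0$ is the identity.

\begin{proposition}\label{prop:flow}
Let $\Omega$ be a real skew-symmetric matrix, and let $\Phi:\R^n\to\R$ be real analytic with bounded gradient. Let $\omega,\e,N$ be positive numbers such that
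\[\|\Omega\|\leq\omega,\qquad0\leq\nabla^2\Phi+\e\leq N,\qquad\omega^2N\e\leq1/16.\]
Put $Z=c-\eta+\Omega\nabla\Phi(\eta)$, where $c\in\R^n$. Then $Z$ has a unique zero $\eta^*$, and there is a real analytic diffeomorphism $\Lambda$ of $\R^n$ with the following properties.
\begin{enumerate}
\item[(a)] If an analytic diffeomorphism $h$ preserves $Z$, then $\Lambda h\Lambda^{-1}$ is linear.
\item[(b)] $\Lambda(\eta)-(\eta-\eta^*)\in\im\Omega$ for all $\eta$.
\item[(c)] $D\Lambda\;\Omega\;D\Lambda^T=\Omega$ everywhere.
\end{enumerate}
\end{proposition}

The map $\eta\mapsto c+\Omega\nabla\Phi(\eta)$ has bounded image, so it has a fixed point $\eta^*$ by Brouwer's theorem. Move the origin to $\eta^*$, and subtract from $\Phi$ its affine approximation at this point. We may then assume that
\[\eta^*=0,\qquad Z=-\eta+\Omega\nabla\Phi,\qquad\Phi(0)=0,\qquad\nabla\Phi(0)=0.\]
The field $Z$ is globally Lipschitz, so its flow $\varphi_r$ is defined for all $r\in\R$.

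\begin{lemma}\label{lem:attract}
For every $\eta$ we have $\varphi_r(\eta)\to0$ as $r\to+\infty$.
\end{lemma}
\begin{proof}
Put $v=\nabla\Phi(\eta)+\e\eta$ and $q=\<v,\eta\>$. Then $v=M\eta$, where $M$ is the average of $\nabla^2\Phi+\e$ over the segment from $0$ to $\eta$. Since $0\leq M\leq N$, we have $q\geq0$ and $|v|^2\leq Nq$. Using the skew-symmetry of $\Omega$ in both lines, we compute
\begin{align*}
Z(\Phi)&=-\<\nabla\Phi,\eta\>=-q+\e|\eta|^2,\\
Z\big(\tfrac12|\eta|^2\big)&=-|\eta|^2+\<\eta,\Omega v\>\leq-\tfrac12|\eta|^2+\tfrac12\omega^2Nq.
\end{align*}
Let $\delta=1/(\omega^2N)$, so that $\delta\geq16\e$, and let $W=\Phi+\frac\delta2|\eta|^2$. Then
\[Z(W)\leq-\tfrac12q+\big(\e-\tfrac\delta2\big)|\eta|^2\leq-\tfrac\delta4|\eta|^2.\]
On the other hand, $\frac{\delta-\e}2|\eta|^2\leq W\leq\frac{\delta+N}2|\eta|^2$. Therefore $W$ and $|\eta|$ decay exponentially along every trajectory.
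\end{proof}

In particular, the zero of $Z$ is unique. The linear part of $Z$ at $0$ is $A=-1+\Omega S$, where $S=\nabla^2\Phi(0)$.

\begin{lemma}\label{lem:eigen}
The real parts of the eigenvalues of $A$ lie in $[-5/4,-3/4]$.
\end{lemma}
\begin{proof}
Let $\Omega Sv=\mu v$, where $v$ is a complex unit vector. The number $(Sv)^*\Omega(Sv)=\mu\,v^*Sv$ is purely imaginary, and $v^*Sv$ is real. So either $\operatorname{Re}\mu=0$ or $v^*Sv=0$. In the second case,
\[|Sv|^2=|(S+\e)v|^2-\e^2\leq N\,v^*(S+\e)v=N\e.\]
Hence $|\mu|\leq\omega\sqrt{N\e}\leq1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
By Lemma~\ref{lem:eigen}, a sum of two or more eigenvalues has real part at most $-3/2$, and thus is not an eigenvalue. Poincar\'e's theorem gives a local conjugacy $\Lambda(\eta)=\eta+O(|\eta|^2)$ between $\varphi_r$ and $e^{rA}$. We extend it to $\R^n$ by the formula
\begin{equation}\label{eq:conj}
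\Lambda=e^{-rA}\circ\Lambda\circ\varphi_r,
\end{equation}
taking $r$ large. Both flows are complete and attract every point to $0$. The inverse of $\Lambda$ therefore extends in the same way, so $\Lambda$ is an analytic diffeomorphism of $\R^n$, and \eqref{eq:conj} holds for all $r$. For fixed $\eta$ and $r\to+\infty$, Lemma~\ref{lem:eigen} gives
\begin{equation}\label{eq:rates}
\|e^{rA}\|=O(e^{-0.7r}),\qquad|\varphi_r(\eta)|=O(e^{-0.7r}),\qquad\|e^{-rA}\|=O(e^{1.3r}).
\end{equation}

(a) The map $\Lambda h\Lambda^{-1}$ commutes with all $e^{rA}$, and so fixes $0$. Its derivative at $0$ also commutes with $e^{rA}$. The difference $R$ between the map and this derivative is $O(|\eta|^2)$ near $0$. Thus $R(\eta)=e^{-rA}R(e^{rA}\eta)=O(e^{-0.1r})$, which shows that $R=0$.

(b) Let $\ell$ be a linear form vanishing on $\im\Omega$. Then $\ell\circ\varphi_r=e^{-r}\ell=\ell\circ e^{rA}$. By \eqref{eq:conj} and \eqref{eq:rates},
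\[\ell\big(\Lambda(\eta)-\eta\big)=e^r\,\ell\big(\Lambda(\varphi_r\eta)-\varphi_r\eta\big)=O(e^{-0.4r}),\]
so the left hand side vanishes.

(c) Along a trajectory, the matrix $Y=D\varphi_r\,\Omega\,D\varphi_r^T$ satisfies
\[\dot Y=-2Y+\Omega(\nabla^2\Phi)Y-Y(\nabla^2\Phi)\Omega,\qquad Y(0)=\Omega.\]
Hence $Y=e^{-2r}\Omega$. At $\eta=0$ this reads $e^{rA}\Omega e^{rA^T}=e^{-2r}\Omega$. Put $\Pi=D\Lambda\,\Omega\,D\Lambda^T-\Omega$, so that $\Pi(0)=0$. Differentiating \eqref{eq:conj}, we get
\[\Pi(\eta)=e^{-2r}e^{-rA}\,\Pi(\varphi_r\eta)\,e^{-rA^T}=O\big(e^{(-2+2.6-0.7)r}\big).\]
Thus $\Pi=0$.
\end{proof}

\section{Finiteness $\Longrightarrow$ linearization property}\label{sec:finite}

Let $G\subset\Gamma$ be a finite subgroup.

\subsection{The action on $\X$}

For each $h\in G$, choose a pair $(s(h),\pi_h)$ representing it as in \eqref{eq:h}. For the identity, choose $s_0$ and the trivial permutation. Given $s\in\T_n$, take the path from $s_0$ to $s$, apply $\pi_h$ to its labels, and follow the new labels starting from $s(h)$. Denote the endpoint by $h\cdot s$. The mutation rules commute with relabeling, so
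\[\eta^s_j\circ h=\eta^{h\cdot s}_{\pi_h(j)}.\]
The definition of $Z_s$ is symmetric in the coordinates, and therefore $h^*Z_s=Z_{h\cdot s}$.

Let $\Sigma_0$ be a finite subtree containing all the vertices $s(h)$, and put
\[Z=\frac1{|G|\,|\Sigma_0|}\sum_{h\in G}\ \sum_{s\in\Sigma_0}h^*Z_s.\]
This field is $G$-invariant. Each set $h\cdot\Sigma_0$ is a subtree that meets $\Sigma_0$ at $s(h)$, and $\Sigma_0$ is itself one of these sets. Their union $\Sigma$ is thus a subtree, and $Z=\sum_{s\in\Sigma}w_sZ_s$ with positive weights that have sum $1$ and do not depend on $t$.

By Proposition~\ref{prop:convex}, we may take $\e=C\sqrt t\,e^{-\sqrt t}$ and $N=Ct+\e$ in Proposition~\ref{prop:flow}. Since $N\e\to0$, its hypotheses hold for large $t$. We fix such a $t$ and obtain a diffeomorphism $\Lambda:\X\to\R^n$. By (a) it linearizes the action of $G$, and by (c) it takes the Poisson bracket to the constant bracket with matrix $\Omega$.

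\subsection{The action on $\A$}

In the initial charts, $p$ is the linear map $\tilde B^T$. Let $U\subset\R^n$ be its image and $K\subset\R^m$ its kernel. The set $U=p(\A)$ is $G$-invariant, and it contains $\im B^T=\im\Omega$. By Proposition~\ref{prop:flow}(b), $\Lambda$ maps $U$ onto the affine subspace $U-\eta^*$. A finite group acting by affine maps fixes the barycenter of any orbit. Taking such a point as the origin, we linearize the action of $G$ on $U$.

It remains to deal with the fibers of $p$. In \eqref{eq:A}, the argument of $\theta$ does not change when $\xi^s$ is translated by a vector of $\ker\tilde B_s^T$. Such a translation therefore induces a translation of $\xi^{s'}$ by a vector that depends linearly on the first one. The new vector lies in $\ker\tilde B_{s'}^T$, because the value of $p$ is unchanged. Consequently there is a linear representation $\rho$ of $G$ on $K$ such that
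\[h(\xi+v)=h(\xi)+\rho(h)v\qquad(\xi\in\R^m,\ v\in K).\]
Choose a linear projection $\kappa:\R^m\to K$, and average it:
\[\bar\kappa(\xi)=\frac1{|G|}\sum_{h\in G}\rho(h)^{-1}\kappa(h(\xi)).\]
Then $\bar\kappa\circ h=\rho(h)\bar\kappa$ for $h\in G$, and $\bar\kappa(\xi+v)=\bar\kappa(\xi)+v$ for $v\in K$. The map
\[(p,\bar\kappa):\A\to U\times K\]
is analytic and equivariant. If $\iota:U\to\R^m$ is a linear section of $p$, then $(u,v)\mapsto\iota(u)+v-\bar\kappa(\iota(u))$ is its analytic inverse. The actions on both factors are linearizable, so the action on $\A$ is linearizable. This proves (\ref{it:fin})$\Longrightarrow$(\ref{it:lin}) in Theorem~\ref{thm:main}. \qed

\subsection{Transformations that reverse the arrows}

One can enlarge $\Gamma$ to a group $\Gamma^\pm$ by also allowing pairs $(s,\pi)$ with $b^s_{\pi(i)\pi(j)}=-b_{ij}$. Such a pair acts by $\xi_i\circ h=\xi^s_{\pi(i)}$ and $\eta_j\circ h=-\eta^s_{\pi(j)}$. The subgroup $\Gamma$ has index at most $2$ in $\Gamma^\pm$.

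\begin{corollary}
Every finite subgroup $G\subset\Gamma^\pm$ has fixed points in $\A$ and in $\X$.
\end{corollary}
\begin{proof}
In either space, the fixed set of $G\cap\Gamma$ is diffeomorphic to a Euclidean space, and $G$ acts on it through a group of order at most $2$. A smooth involution of a Euclidean space has a fixed point by Smith's theorem~\cite{Smi}.
\end{proof}

\section{Reddening sequences and properness}\label{sec:proper}

In this section $m=n$, the matrix $B$ is skew-symmetric, and the quiver has a reddening sequence. We write $x_i=e^{\xi_i}$ and $\hat y_j=\prod_ix_i^{b_{ij}}$, and use the following known facts.
\begin{itemize}
\item A cluster variable with $g$-vector $g$ and $F$-polynomial $F$ equals $x^gF(\hat y)$, see \cite[Corollary~6.3]{FZ}. It is determined by $g$. The polynomial $F$ has constant term $1$, and it has a monomial $y^a$ with coefficient $1$ that is divisible by all its other monomials~\cite{DWZ}.
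\item The $g$-vector of $x_i\circ\tau$ is $-e_i$, by the duality between $C$-matrices and $G$-matrices~\cite{NZ}. The element $\tau$ is central in $\Gamma$, see \cite{GS}.
\item An element of $\Gamma$ is determined by its action on $\A$, see \cite{Nak}.
\end{itemize}

\begin{lemma}\label{lem:axis}
For every cluster variable and every $k$, we have $F(y)\geq(1+y_k)^{[-g_k]_+}$ on $\R^n_{>0}$.
\end{lemma}
\begin{proof}
We may assume that $g_k<0$. Introduce principal coefficients $q_1,\dots,q_n$, so that $\hat y_j$ acquires the factor $q_j$, and set $q_j=0$ for all $j\neq k$. The cluster variable becomes $x^gF_k(\hat y_k)$, where $F_k$ is the restriction of $F$ to the $k$-th coordinate axis.

Now pass to the cluster obtained by mutating at $k$. The variable $x_k$ equals $1+\hat y_k$ times a Laurent monomial in this cluster, and $\hat y_k$ does not involve $x_k$. Our expression is therefore a Laurent monomial times $(1+\hat y_k)^{g_k}F_k(\hat y_k)$. By Theorem~\ref{thm:pos}, the function $(1+y_k)^{g_k}F_k(y_k)$ is a polynomial with nonnegative coefficients. Its constant term is $1$. Thus $F\geq F_k\geq(1+y_k)^{-g_k}$.
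\end{proof}

\begin{lemma}\label{lem:product}
Let $z$ be a cluster variable, and let $g^*$ be the $g$-vector of $z\circ\tau$. Then for every $k$, we have
\[z\cdot(z\circ\tau)\geq\big(1+\min(\hat y_k,\hat y_k^{-1})\big)^{|g^*_k|}\qquad\text{on }\A.\]
\end{lemma}
\begin{proof}
Let $z=x^gF(\hat y)$, and let $y^a$ be the top monomial of $F$. We first show that
\begin{equation}\label{eq:gstar}
g^*=-g-Ba.
\end{equation}
Use principal coefficients at $s_0$, graded by $\deg x_i=e_i$ and $\deg q_j=-Be_j$. After relabeling, the seed at $s^*$ has exchange matrix $B$ and coefficients $q_j^{-1}$. Its cluster variables $x_i^*$ have degrees $-e_i$, and its variables $\hat y^*_j$ have degree $0$. Apply \cite[Corollary~6.3]{FZ} with this seed as the initial one. The cluster variable corresponding to $z\circ\tau$ is then
\[q^a\,F(\hat y^*)\prod_i(x_i^*)^{g_i},\]
and taking degrees gives \eqref{eq:gstar}.

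The matrix $-B$ has the same coefficient-free cluster variables as $B$. With respect to $-B$, the $F$-polynomial of $z$ is $\check F(y)=y^aF(y^{-1})$, see \cite[Proposition~5.3]{FZ}. Since $z=x^{g+Ba}\check F(\hat y^{-1})$, its $g$-vector with respect to $-B$ is $g+Ba=-g^*$. Lemma~\ref{lem:axis}, applied to $-B$ and to $B$, now gives
\[z\geq x^{-g^*}(1+\hat y_k^{-1})^{[g^*_k]_+},\qquad z\circ\tau\geq x^{g^*}(1+\hat y_k)^{[-g^*_k]_+}.\]
Multiplying these inequalities proves the lemma.
\end{proof}

\begin{proposition}\label{prop:proper}
For every compact set $D\subset\A$, there are only finitely many $h\in\Gamma$ such that $h(D)\cap D\neq\emptyset$.
\end{proposition}
\begin{proof}
Suppose that $\xi$ and $h(\xi)$ lie in $D$, and let $z=x_i\circ h$. Since $\tau$ is central,
\[z\cdot(z\circ\tau)=\big(x_i\cdot(x_i\circ\tau)\big)\circ h.\]
The value of this function at $\xi$ is bounded by a constant depending only on $D$. The functions $\hat y_k^{\pm1}$ are bounded away from $0$ on $D$. By Lemma~\ref{lem:product}, the $g$-vector of $x_i\circ h\circ\tau$ belongs to a finite set depending only on $D$. So there are finitely many possibilities for the functions $x_i\circ h\circ\tau$, and hence for $h$.
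\end{proof}

Taking for $D$ the closure of a bounded orbit, we get (\ref{it:bdd})$\Longrightarrow$(\ref{it:fin}). This completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}
For a quiver on $n$ vertices with a reddening sequence, $\A\cong\R^n$ is a classifying space for proper actions of $\Gamma$. In particular, $\Gamma$ has rational cohomological dimension at most $n$, and each of its torsion-free subgroups is the fundamental group of an aspherical $n$-manifold.
\end{corollary}
\begin{proof}
A smooth proper action admits an equivariant triangulation~\cite{Ill}. By Theorem~\ref{thm:main}, the stabilizers are finite, and the fixed set of each finite subgroup is contractible. These are the defining properties of the classifying space. The cellular chain complex over $\Q$ is then a projective resolution of length $n$, and a torsion-free subgroup acts freely.
\end{proof}

\section{Example: bipartite recurrent quivers}\label{sec:example}

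Let $Q$ be a bipartite recurrent quiver in the sense of \cite{GP}, and let $h\in\Gamma$ be the mutation at all white vertices followed by the mutation at all black vertices. The iterates of $h$ on $\A$ form the $T$-system of $Q$. Its iterates on $\X$ form the $Y$-system, up to inverting the variables at the vertices of one color. By \cite{GP}, the element $h$ has finite order precisely when $Q$ corresponds to an admissible $ADE$ bigraph.

\begin{corollary}
On positive initial data, the $T$-system and the $Y$-system of every admissible $ADE$ bigraph are real analytically conjugate to linear maps of finite order.
\end{corollary}

The linear map is the derivative at a fixed point. In Example~\ref{ex:A2}, the derivative has determinant $1$ and trace $2/(1+\sqrt5)=2\cos(2\pi/5)$. That map is therefore conjugate, on the whole positive quadrant, to a rotation through $2\pi/5$.

\begin{remark}
The last part of Theorem~\ref{thm:main} does not hold for all quivers. Take the oriented $4$-cycle with every arrow tripled. As noted in \cite[Remark~7.2]{GP}, the point with all $x_i=1/2$ is fixed by $h$. The bigraph is not of type $ADE$, so $h$ has infinite order. Thus $\Gamma$ need not act properly on $\A$ or on $\X$, and a subgroup with a fixed point need not be finite. Realization of finite subgroups holds regardless.
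\end{remark}

\end{document}
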